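# A short proof of the continuum limit of form factors in the lattice nonlinear Schrödinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlowski proved that the scalar products and conjugated-field form factors of the Izergin–Korepin lattice model converge to those of the continuous Bose gas, and deduced determinant formulas for the limits. We give a simpler proof, with error $O(\Delta)$ in the lattice spacing. The lattice and continuum form factors both arise from one determinant by sending one rapidity to $-i\infty$. The proof needs no reconstruction of local operators and no operator estimates, and it does not assume Slavnov's formula.

## 1. The theorem

**Notation.** Fix $c,L>0$. Let $M$ be a large even integer and $\Delta=L/M$. Put
$$
f(u,v)=\frac{u-v+ic}{u-v},\qquad a(z)=e^{-izL/2},\qquad d(z)=e^{izL/2}.
$$
The letters $U,V,I,J$ denote finite sets of distinct complex numbers. In $f,a,d$ and their lattice analogues, a set argument means the product over its elements. Scalar products are antilinear in the first argument.

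**The lattice.** Let $[\chi_m,\chi_l^*]=\Delta\delta_{ml}$ and $\chi_m|0\rangle=0$ for $1\le m,l\le M$. All operators act on vectors with finitely many particles. Set $Z_m=1+(-1)^mc\Delta/4$, $\rho_m=(Z_m+c\chi_m^*\chi_m/4)^{1/2}$, and
$$
\mathsf L_m(z)=\begin{pmatrix}Z_m+\frac c2\chi_m^*\chi_m-\frac{iz\Delta}2&-i\sqrt c\,\chi_m^*\rho_m\\ i\sqrt c\,\rho_m\chi_m&Z_m+\frac c2\chi_m^*\chi_m+\frac{iz\Delta}2\end{pmatrix},
\qquad
\mathsf L_m\cdots\mathsf L_1=\begin{pmatrix}A_m&B_m\\ C_m&D_m\end{pmatrix}.
$$
The Bethe vectors on the first $m$ sites are $\psi_m(U)=\prod_{u\in U}B_m(u)|0\rangle$. The vacuum eigenvalues of $A_m$ and $D_m$ are
$$
a_m(z)=\prod_{l\le m}(Z_l-iz\Delta/2),\qquad d_m(z)=a_m(-z).
$$
For $m=M$ we write $\psi$, $B$, $a^\Delta$, $d^\Delta$, and $\tau=A_M+D_M$. The point $\nu=-2i/\Delta+ic/2$ satisfies
$$
a^\Delta(\nu)=0,\qquad d^\Delta(\nu)=(4Z_1)^{M/2}\ne0 .
$$

**The continuum.** The Bethe wave function is the continuous symmetric function on $[0,L]^n$ given for $x_1\le\dots\le x_n$ by
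$$
\varphi(x|U)=(-i\sqrt c)^n\sum_{\sigma\in\mathfrak S_n}\ \prod_{j<k}f(u_{\sigma(j)},u_{\sigma(k)})\prod_{j}e^{iu_{\sigma(j)}(x_j-L/2)}. \tag{1}
$$

**Bethe roots.** Fix integers $\ell_1<\dots<\ell_n$. Let $\mu$ and $\mu^\Delta$ be the real solutions of
$$
\omega(\mu_j)+\sum_{k=1}^n2\arctan\frac{\mu_j-\mu_k}{c}=2\pi\Big(\ell_j-\frac{n+1}2\Big),\qquad 1\le j\le n. \tag{2}
$$
For $\mu$ we take $\omega(x)=Lx$. For $\mu^\Delta$ we take $\omega^\Delta(x)=-i\log\frac{d^\Delta(x)}{a^\Delta(x)}=2\sum_m\arctan\frac{x\Delta}{2Z_m}$. The roots are distinct because the $\ell_j$ are. Exponentiating (2) gives
$$
a(\mu_j)f(\mu_j,\mu\setminus\mu_j)=d(\mu_j)f(\mu\setminus\mu_j,\mu_j). \tag{3}
$$
Equivalently, the function
$$
\Lambda(z)=a(z)f(z,\mu)+d(z)f(\mu,z)
$$
is entire. Its lattice version $\Lambda^\Delta$, built from $a^\Delta,d^\Delta,\mu^\Delta$, is a polynomial.

**Theorem.**

**(a)** *For $|U|=|V|=n$, locally uniformly in $U$ and $V$,*
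$$
\langle\psi(V),\psi(U)\rangle=\frac1{n!}\int_{[0,L]^n}\overline{\varphi(x|V)}\,\varphi(x|U)\,dx+O(\Delta).
$$
*This remains true if either set is replaced by $\mu^\Delta$ on the left and by $\mu$ on the right.*

**(b)** *For $V=\mu$ the limit in (a) equals*
$$
\frac{d(\mu)\,\det\Omega}{\prod_{j>k}(\mu_j-\mu_k)(u_k-u_j)},
$$
*where, with $t(u,v)=\frac{-ic}{(u-v)(u-v-ic)}$,*
$$
\Omega_{jk}=a(u_k)\,t(\mu_j,u_k)\prod_l(\mu_l-u_k-ic)-d(u_k)\,t(u_k,\mu_j)\prod_l(\mu_l-u_k+ic).
$$

**(c)** *Let $n=N+1$, and let $\lambda,\lambda^\Delta$ be the $N$-particle Bethe roots for any fixed choice of integers. Put*
$$
F^\Delta=\frac{2i}{\Delta\sqrt c}\big\langle\psi(\mu^\Delta),\,\tau(\nu)^{-1}B(\nu)\,\psi(\lambda^\Delta)\big\rangle,
\qquad
F=\frac1{N!}\int_{[0,L]^N}\overline{\varphi(0,x|\mu)}\,\varphi(x|\lambda)\,dx .
$$
*Then $F^\Delta=F+O(\Delta)$. With $Q(z)=\prod_k(z-\lambda_k)$ and $K(x)=2c/(x^2+c^2)$,*
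$$
F=i\sqrt c\;d(\mu)\,\det_{N}\Big[\Lambda(\lambda_j)\delta_{jk}+i\,a(\lambda_j)\frac{Q(\lambda_j+ic)}{Q'(\lambda_j)}K(\lambda_j-\lambda_k)\Big]. \tag{4}
$$
*Equivalently, with $P(z)=\prod_j(z-\mu_j)$ and whenever no denominator vanishes,*
$$
F=i\sqrt c\;d(\mu)\prod_{k=1}^N\Big\{a(\lambda_k)(1-E_k)\frac{P(\lambda_k+ic)}{P(\lambda_k)}\Big\}\det_N[\delta_{jk}+\mathcal U_{jk}], \tag{5}
$$
$$
E_j=\frac{P(\lambda_j-ic)\,Q(\lambda_j+ic)}{P(\lambda_j+ic)\,Q(\lambda_j-ic)},\qquad
\mathcal U_{jk}=-i\,\frac{P(\lambda_j)}{P(\lambda_j+ic)}\,\frac{Q(\lambda_j+ic)}{Q'(\lambda_j)}\,\frac{K(\lambda_j-\lambda_k)}{E_j-1}.
$$

This contains the main result of [Ko], its Theorems 2.1 and 2.2. Formula (5) is the one stated there, with $E_j=e^{-2i\pi\widehat F^{\mathrm c}(\lambda_j)}$. Theorem 2.1 of [Ko] puts the Bethe roots in the second argument of the scalar product. That version follows from (b) by complex conjugation, which replaces $U$ by $\overline U$ in the formula.

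## 2. Previous work and what is new

The lattice model is due to Izergin and Korepin (see [KBI]). Dorlas [Do] proved that its Bethe eigenvectors converge to the functions (1). The determinant in (b) is Slavnov's [S1]. Determinants for field form factors were obtained in [KKS, Oo], with the continuum limit taken for granted. Kozlowski [Ko] proved that limit, and I know of no other proof for the form factors. Van Diejen [vD] has recently given a new proof of the norm formula, using a different lattice model.

The proof in [Ko] has three parts. We replace each of them.

1. **Scalar products.** The proof in [Ko] expands the Bethe vector over all configurations on $M$ sites, bounds the coefficients, separates the multiply occupied configurations, and applies dominated convergence. We add one site at a time and compare a one-dimensional sum with an integral.
2. **The field operator.** The proof in [Ko] uses Oota's local expression for $\tau(\nu)^{-1}B(\nu)$, expands it in operator norm, and repeats the configuration analysis. We need none of these steps, because (c) follows from the scalar products.
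3. **The determinant.** The proof in [Ko] quotes Slavnov's theorem, extracts a Cauchy determinant, and reduces to a $\nu$-dependent kernel. We define one determinant independently of a basis of polynomials. Formulas (b) and (4) come from two choices of basis. The limit that produces the field also fixes the normalization, so Slavnov's theorem need not be quoted.

The rate $O(\Delta)$ is a by-product. No rate is stated in [Ko], whose operator estimate leaves an error $O(\Delta^{1/2})$ in $F^\Delta$.

Three ideas are borrowed, and each is proved here in the form needed. Lemma 1 is a special case of the two-site formula of Izergin and Korepin [IK]. Lemma 2 is the linear-system argument of Belliard and Slavnov [BS], shortened by using Baxter's difference operator. They also use large rapidities to fix a normalization, in a twisted spin chain. Finally, the fact that the field is the leading term of $B(z)$ as $z\to-i\infty$ underlies the zero-mode method of [S2, PRS].

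## 3. Standard facts

The only algebraic input is the basic calculation of the algebraic Bethe ansatz [KBI, Ch. VII]. The operators $B_m(u)$ commute, and for $z\notin U$,
$$
\begin{aligned}
A_m(z)\psi_m(U)&=a_m(z)f(z,U)\psi_m(U)-\sum_{u\in U}\frac{ic\,a_m(u)}{z-u}f(u,U\setminus u)\,\psi_m\big((U\setminus u)\cup z\big),\\
D_m(z)\psi_m(U)&=d_m(z)f(U,z)\psi_m(U)+\sum_{u\in U}\frac{ic\,d_m(u)}{z-u}f(U\setminus u,u)\,\psi_m\big((U\setminus u)\cup z\big).
\end{aligned} \tag{6}
$$
By the lattice version of (3), $\tau(z)\psi(\mu^\Delta)=\Lambda^\Delta(z)\psi(\mu^\Delta)$. The entrywise adjoint of $\mathsf L_m(z)$ is $\sigma^x\mathsf L_m(\bar z)\sigma^x$, so $\tau(z)^*=\tau(\bar z)$. Since $\Lambda^\Delta$ is real on the real axis,
$$
\langle\psi(\mu^\Delta),\tau(z)\xi\rangle=\Lambda^\Delta(z)\,\langle\psi(\mu^\Delta),\xi\rangle\qquad\text{for every vector }\xi. \tag{7}
$$

Any two consecutive factors of $a_m(z)$ have product $e^{-iz\Delta}(1+O(\Delta^2))$. Hence, uniformly for $0\le m\le M$ and bounded $z$,
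$$
a_m(z)=e^{-izm\Delta/2}+O(\Delta),\qquad d_m(z)=e^{izm\Delta/2}+O(\Delta). \tag{8}
$$

We also have
$$
\mu^\Delta=\mu+O(\Delta),\qquad \Lambda^\Delta=\Lambda+O(\Delta)\ \text{ on bounded sets}. \tag{9}
$$
This is the usual convexity argument [YY]. The function $\omega^\Delta$ is increasing and equals $Lx+O(\Delta)$ on bounded sets, so (2) keeps $\mu^\Delta$ bounded. Subtract the two systems (2), multiply by $\varepsilon_j=\mu_j^\Delta-\mu_j$, and sum over $j$. The interaction terms contribute a nonnegative amount, because $\arctan$ is odd and increasing. Thus $L|\varepsilon|^2\le C\Delta|\varepsilon|$. The estimate for $\Lambda^\Delta$ follows on large circles from (8), and inside them from the maximum principle.

## 4. Adding one site: proof of (a)

Write $b=-i\sqrt c\,\chi_m^*\rho_m$ and $\alpha(z)=Z_m-iz\Delta/2$.

**Lemma 1.** *With $w(I,J)=\alpha(I)\,d_{m-1}(J)\,f(I,J)$,*
$$
\psi_m(U)=\sum_{U=I\sqcup J}w(I,J)\;b^{|J|}\psi_{m-1}(I).
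$$

*Proof.* The case $U=\emptyset$ is trivial. Apply
$$
B_m(z)=\mathsf L_m(z)_{11}B_{m-1}(z)+b\,D_{m-1}(z)
$$
to the formula for $U$, and use (6). The first term of the $D$-action gives $w(I,J\cup z)\,b^{|J|+1}\psi_{m-1}(I)$, as required.

On vectors with $k$ particles at site $m$, the operator $\mathsf L_m(z)_{11}$ acts as $\alpha(z+ick)$. So the remaining terms give $b^{|J|}\psi_{m-1}(I\cup z)$ the coefficient
$$
w(I,J)\Big[\alpha(z+ic|J|)+\sum_{u\in J}\frac{ic\,\alpha(u)f(u,J\setminus u)}{z-u}\Big],
$$
where the term indexed by $u$ comes from the partition $(I\cup u,J\setminus u)$. The bracket is the partial fraction expansion of $\alpha(z)f(z,J)$. The coefficient is therefore $w(I\cup z,J)$. ∎

For $|U|=|V|=n$ and $0\le y\le L$, define
$$
G_m(V,U)=\frac{\langle\psi_m(V),\psi_m(U)\rangle}{\overline{a_m(V)}\,a_m(U)},\qquad
g_y(V,U)=\int_{0<x_1<\dots<x_n<y}\frac{\overline{\varphi(x|V)}\,\varphi(x|U)}{\overline{a(V)}\,a(U)}\,dx .
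$$
We prove by induction on $n$ that $G_m=g_{m\Delta}+O(\Delta)$, uniformly in $m$ and locally uniformly in $U,V$. For $n=0$ both sides equal $1$.

Let $n\ge1$ and put $h_y(U,u)=e^{iuy}f(U\setminus u,u)$. Grouping the terms of (1) by the rapidity attached to $x_n$ gives
$$
\partial_yg_y(V,U)=c\sum_{v\in V,\,u\in U}\overline{h_y(V,v)}\,h_y(U,u)\;g_y(V\setminus v,U\setminus u).
$$
On the lattice, Lemma 1 reads
$$
\frac{\psi_m(U)}{a_m(U)}=\sum_{U=I\sqcup J}\frac{d_{m-1}(J)}{a_m(J)}f(I,J)\;b^{|J|}\,\frac{\psi_{m-1}(I)}{a_{m-1}(I)} .
$$
By (8), $d_{m-1}(u)/a_m(u)=e^{iuy}+O(\Delta)$ with $y=(m-1)\Delta$. Site $m$ is empty in $\psi_{m-1}(I)$, so terms with different $|J|$ are orthogonal. Also $\|b|0\rangle\|^2=c\Delta Z_m$ and $\|b^k|0\rangle\|^2=O(\Delta^k)$. The $G_{m-1}$ with fewer than $n$ particles are bounded, by induction. Therefore
$$
G_m(V,U)-G_{m-1}(V,U)=c\Delta\sum_{v\in V,\,u\in U}\overline{h_y(V,v)}\,h_y(U,u)\;G_{m-1}(V\setminus v,U\setminus u)+O(\Delta^2).
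$$
By induction again, the right side equals
$$
\Delta\,\partial_yg_y+O(\Delta^2)=g_{m\Delta}-g_{(m-1)\Delta}+O(\Delta^2).
$$
Summing over at most $L/\Delta$ sites, starting from $G_0=g_0=0$, completes the induction. Taking $m=M$ and using (8) and (9) proves (a). ∎

## 5. One determinant

For a polynomial $p$, let
$$
(\mathcal Yp)(z)=\Lambda(z)p(z)-a(z)p(z+ic)-d(z)p(z-ic).
$$
For $U=\{u_1,\dots,u_k\}$ with $0\le k\le n$, define
$$
H_k(U)=\frac{\det[(\mathcal Yp_j)(u_l)]}{\det[p_j(u_l)]},\qquad H_0=1,
$$
where $p_1,\dots,p_k$ is any basis of the polynomials of degree less than $k$. The ratio does not depend on the basis. For the monomial basis the denominator is the Vandermonde determinant $\operatorname{Vd}(U)$.

Define $\mathcal Y^\Delta$ and $H_k^\Delta$ in the same way from $\Lambda^\Delta,a^\Delta,d^\Delta$. Then $H_k^\Delta$ is a symmetric polynomial. By (8) and (9), $H_k^\Delta=H_k+O(\Delta)$ locally uniformly.

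For $|U|=n$, put $S^\Delta(U)=\langle\psi(\mu^\Delta),\psi(U)\rangle$. This is also a symmetric polynomial.

**Lemma 2.** *If $H_n^\Delta\not\equiv0$, then $S^\Delta=\kappa^\Delta H_n^\Delta$ for some constant $\kappa^\Delta$.*

*Proof.* Take a generic set $U=\{u_0,\dots,u_n\}$ of $n+1$ points. Let $W(z)=\prod_k(z-u_k)$ and $W_j(z)=W(z)/(z-u_j)$. The sum of the two formulas (6) can be written as
$$
\tau(u_j)\psi(U\setminus u_j)=\sum_{k=0}^n\frac{a^\Delta(u_k)W_j(u_k+ic)+d^\Delta(u_k)W_j(u_k-ic)}{W'(u_k)}\;\psi(U\setminus u_k).
$$
Pair this with $\psi(\mu^\Delta)$, using (7) and $W_j(u_k)=\delta_{jk}W'(u_k)$. We get
$$
\sum_{k=0}^n(\mathcal Y^\Delta p)(u_k)\,\frac{S^\Delta(U\setminus u_k)}{W'(u_k)}=0
$$
for $p=W_0,\dots,W_n$, and hence for every $p$ of degree at most $n$.

Taking $p=1,z,\dots,z^{n-1}$ gives $n$ linear equations for the $n+1$ numbers $S^\Delta(U\setminus u_k)/W'(u_k)$. The minor that omits column $k$ is
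$$
\operatorname{Vd}(U\setminus u_k)\,H_n^\Delta(U\setminus u_k)=(-1)^{n-k}\operatorname{Vd}(U)\,\frac{H_n^\Delta(U\setminus u_k)}{W'(u_k)}\ne0 .
$$
By Cramer's rule, $S^\Delta(U\setminus u_k)/H_n^\Delta(U\setminus u_k)$ does not depend on $k$. So the rational function $S^\Delta/H_n^\Delta$ of $u_1,\dots,u_n$ is unchanged when any one variable is replaced by $u_0$. It is therefore constant. ∎

## 6. Sending one rapidity to $-i\infty$

For $|U|=k\le n$, define
$$
S_k(U)=\frac1{k!}\int_{[0,L]^k}\overline{\varphi(x_1,\dots,x_k,L,\dots,L\,|\,\mu)}\;\varphi(x|U)\,dx .
$$
Part (a) says that $S^\Delta=S_n+O(\Delta)$.

**Lemma 3.** *Let $1\le k\le n$ and $|U|=k-1$. For $z=-is$ with $s\to+\infty$,*
$$
\frac{iz}{d(z)}\,S_k(U\cup z)\to-i\sqrt c\;S_{k-1}(U),\qquad
\frac{iz}{d(z)}\,H_k(U\cup z)\to(n-k+1)\,c\,H_{k-1}(U). \tag{10}
$$
*On the lattice, locally uniformly in $U$,*
$$
\frac{i\nu}{d^\Delta(\nu)}\,H_k^\Delta(U\cup\nu)=(n-k+1)\,c\,H_{k-1}(U)+O(\Delta). \tag{11}
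$$

*Proof.* In (1), every factor $f$ that involves $z$ is $1+O(1/s)$. Group the terms by the coordinate $x_l$ attached to $z$, and let $\hat x_l$ denote $x$ with $x_l$ removed. Uniformly on $[0,L]^k$,
$$
\frac{iz}{d(z)}\,\varphi(x|U\cup z)=-i\sqrt c\sum_{l=1}^k s\,e^{-s(L-x_l)}\big[\varphi(\hat x_l|U)+O(1/s)\big].
$$
The kernel $s\,e^{-s(L-x_l)}$ is an approximate identity at $x_l=L$, and $\varphi(\cdot|\mu)$ is continuous and symmetric. So each of the $k$ terms contributes $-i\sqrt c\,S_{k-1}(U)/k$ in the limit. This proves the first limit in (10).

For the second, use the monomial basis. Since $f(\mu,z)=1-icn/z+O(|z|^{-2})$, for $p(z)=z^j$ we have
$$
\begin{aligned}
\frac{(\mathcal Yp)(z)}{d(z)}&=f(\mu,z)z^j-(z-ic)^j+\frac{a(z)}{d(z)}\big[f(z,\mu)z^j-(z+ic)^j\big]\\
&=-ic\,(n-j)\,z^{j-1}+O(|z|^{j-2}),
\end{aligned}
$$
because $a(z)/d(z)=e^{-sL}$. The denominator of $H_k(U\cup z)$ is $\operatorname{Vd}(U)\,z^{k-1}(1+O(1/|z|))$. Expand the numerator along the column belonging to $z$. Only the entry $j=k-1$ contributes to the limit, and its cofactor is $\operatorname{Vd}(U)H_{k-1}(U)$. This gives the second limit, with error $O(1/|z|)$.

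The same computation applies on the lattice at $z=\nu$, because $a^\Delta(\nu)=0$ and $\mu^\Delta$ is bounded. The other columns equal their continuum values up to $O(\Delta)$, and $1/|\nu|=O(\Delta)$. This proves (11). ∎

## 7. Proof of (b) and (c)

**The integrals are determinants.** Since $H_0=1$, (10) shows inductively that $H_n\not\equiv0$. Fix $U_0$ with $H_n(U_0)\neq0$. For small $\Delta$, Lemma 2 applies, and by (a),
$$
\kappa^\Delta=\frac{S^\Delta(U_0)}{H_n^\Delta(U_0)}=\kappa+O(\Delta),\qquad\text{where }\ \kappa=\frac{S_n(U_0)}{H_n(U_0)}.
$$
Letting $\Delta\to0$ in Lemma 2 gives $S_n=\kappa H_n$. Applying (10) repeatedly, we obtain
$$
S_k=\kappa\,(n-k)!\,(i\sqrt c)^{\,n-k}H_k,\qquad0\le k\le n. \tag{12}
$$

The case $k=0$ determines $\kappa$. Indeed,
$$
\sum_\sigma\prod_{j<l}f(u_{\sigma(j)},u_{\sigma(l)})=n!\,.
$$
To see this, note that the sum times $\operatorname{Vd}(U)$ is an antisymmetric polynomial of degree at most $\deg\operatorname{Vd}$. So the sum is constant, and dilating $U$ to infinity gives its value.

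Hence $S_0=\overline{\varphi(L,\dots,L|\mu)}=n!\,(i\sqrt c)^n a(\mu)$, and $\kappa=a(\mu)$. The product of the equations (3) gives $a(\mu)=d(\mu)$. Thus
$$
\kappa=d(\mu)=\pm1 .
$$

**The continuum form factor.** Grouping (1) by the rapidity attached to the first or to the last coordinate gives
$$
\begin{aligned}
\varphi(0,x|\mu)&=-i\sqrt c\,\sum_j a(\mu_j)f(\mu_j,\mu\setminus\mu_j)\,\varphi(x|\mu\setminus\mu_j),\\
\varphi(x,L|\mu)&=-i\sqrt c\,\sum_j d(\mu_j)f(\mu\setminus\mu_j,\mu_j)\,\varphi(x|\mu\setminus\mu_j).
\end{aligned}
$$
These are equal by (3). So (12), with $k=N=n-1$, gives
$$
F=S_N(\lambda)=i\sqrt c\,\kappa\,H_N(\lambda). \tag{13}
$$

**The lattice form factor.** We have $2/\Delta=i\nu\,(1+O(\Delta))$ and
$$
\Lambda^\Delta(\nu)=d^\Delta(\nu)f(\mu^\Delta,\nu)=d^\Delta(\nu)\,(1+O(\Delta)).
$$
Now use (7), Lemma 2, (11) with $k=n$, and $\lambda^\Delta=\lambda+O(\Delta)$:
$$
F^\Delta=\frac{2i}{\Delta\sqrt c}\,\frac{S^\Delta(\lambda^\Delta\cup\nu)}{\Lambda^\Delta(\nu)}
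=\frac{i\kappa^\Delta}{\sqrt c}\cdot\frac{i\nu\,H_n^\Delta(\lambda^\Delta\cup\nu)}{d^\Delta(\nu)}\,\big(1+O(\Delta)\big)
=i\sqrt c\,\kappa\,H_N(\lambda)+O(\Delta).
$$
Comparing with (13) gives $F^\Delta=F+O(\Delta)$.

It remains to write $H_n$ and $H_N$ in suitable bases.

**Formula (b).** Take $p_j(z)=P(z)/(z-\mu_j)$. Since $\Lambda(z)P(z)=a(z)P(z+ic)+d(z)P(z-ic)$,
$$
(\mathcal Yp_j)(u_k)=-a(u_k)P(u_k+ic)\,t(\mu_j,u_k)+d(u_k)P(u_k-ic)\,t(u_k,\mu_j)=(-1)^{n+1}\Omega_{jk}.
$$
As $n(n+1)$ is even, the numerator of $H_n$ is $\det\Omega$. By Cauchy's determinant, the denominator is $\prod_{j>k}(\mu_j-\mu_k)(u_k-u_j)$. So the identity $S_n=d(\mu)H_n$ is (b).

**Formulas (4) and (5).** Take the Lagrange basis $p_j(z)=Q(z)/\big((z-\lambda_j)Q'(\lambda_j)\big)$, for which $p_j(\lambda_k)=\delta_{jk}$. The Bethe equations for $\lambda$ say that
$$
q_k:=a(\lambda_k)Q(\lambda_k+ic)=-d(\lambda_k)Q(\lambda_k-ic).
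$$
Hence
$$
\begin{aligned}
(\mathcal Yp_j)(\lambda_k)&=\Lambda(\lambda_k)\delta_{jk}-\frac{q_k}{Q'(\lambda_j)}\Big[\frac1{\lambda_k-\lambda_j+ic}-\frac1{\lambda_k-\lambda_j-ic}\Big]\\
&=\Lambda(\lambda_k)\delta_{jk}+\frac{i\,q_k}{Q'(\lambda_j)}K(\lambda_j-\lambda_k).
\end{aligned}
$$
The $q_k$ are nonzero because $\lambda$ is real. Conjugating the matrix by $\operatorname{diag}(q_j)$ replaces $q_k$ by $q_j$, and (13) becomes (4).

The same Bethe equations give
$$
\Lambda(\lambda_j)=a(\lambda_j)(1-E_j)\frac{P(\lambda_j+ic)}{P(\lambda_j)}.
$$
Taking this factor out of row $j$ of (4) gives (5). The theorem is proved. ∎

## 8. Two remarks

**The inverse of $\tau(\nu)$.** The definition of $F^\Delta$, here as in [Ko], presupposes that $\tau(\nu)$ is invertible. This follows from the Izergin–Korepin factorization of $\mathsf L_m(\nu)$. Let $r_m=\rho_m$ for odd $m$, and $r_m=(1+c\chi_m^*\chi_m/4)^{1/2}$ for even $m$. Put $\gamma=(\sqrt c\,\chi_m^*,\,2ir_m)$ and $\beta=(\sqrt c\,\chi_m/2,\,-ir_m)$. Then $\mathsf L_m(\nu)_{jk}$ equals $\gamma_j\beta_k$ for odd $m$ and $\beta_k\gamma_j$ for even $m$. Hence, with indices modulo $M$,
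$$
\tau(\nu)=\prod_{m\text{ odd}}X_m\prod_{m\text{ even}}X_m,\qquad X_m=2r_mr_{m+1}+\tfrac c2\chi_m^*\chi_{m+1}.
$$
On each space of fixed particle number, $X_m$ is a finite matrix with positive diagonal, triangular with respect to the occupation of site $m$. So each $X_m$ is invertible.

**Powers of the field.** Identity (12) gives, for every $r\le n$, a determinant for the matrix element of $\Phi^\dagger(L)^r$ between a Bethe eigenfunction and $\varphi(\cdot|U)$, for arbitrary $U$ with $|U|=n-r$. For two eigenstates, determinant formulas for powers of the field were found by Piroli and Calabrese [PC].
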